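\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ceff}{c_{\mathrm{eff}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Path and fermionic formulas for rational theories]
{Path and fermionic formulas for the characters of all rational conformal field theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Every character of a strongly rational vertex operator algebra is shown to be a one-dimensional configuration sum on a finite graph, a sum over rigged paths, and a finite sum of fermionic quasi-particle sums. No minus signs occur in these formulas. The last two have denominators $(q^N;q^N)_m$. For rigged paths one can take $N=1$ if the effective central charge exceeds $1$ and only one simple module has minimal conformal weight. The results follow from a positivity theorem for modular forms with integer coefficients.
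\end{abstract}

\maketitle

\section{Introduction}
This paper concerns formulas without minus signs for the characters of rational conformal field theories. We consider formulas of three types:
\begin{align*}
&\text{(I)}&&\sum_{L\ge0}\ \sum_{{\bf r}=(r_0,\ldots,r_L)}q^{d({\bf r})},
\qquad d({\bf r})=w(r_0)+\sum_{i=1}^Li\,w(r_{i-1},r_i),\\
&\text{(II)}&&\sum_{L\ge0}\frac1{(q^N;q^N)_L}\sum_{{\bf r}=(r_0,\ldots,r_L)}q^{d({\bf r})},\\
&\text{(III)}&&\text{finite sums of series }
\sum_{m_1,\ldots,m_n}\frac{q^{B(m_1,\ldots,m_n)}}{(q^N;q^N)_{m_1}\cdots(q^N;q^N)_{m_n}}.
\end{align*}
In (I) and (II), ${\bf r}$ runs over the paths in a finite graph which start and end in prescribed sets of vertices, and the weights $w$ are rational numbers. In (III), $B$ is a quadratic polynomial and each $m_i$ runs over an arithmetic progression. We call (I) a configuration sum, (II) a rigged path sum, and the series in (III) fermionic sums. The integer $N$ is called the step.

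We prove that the character of every simple module of every strongly rational vertex operator algebra (VOA) has a formula of each of the three types (Theorem \ref{thm:VOA}). In (II), every sufficiently large step is possible. If only one simple module has minimal conformal weight, every step $N>1/\ceff$ is possible, where $\ceff$ is the effective central charge. In particular, we can then take $N=1$ as soon as $\ceff>1$.

Let us recall where such formulas have come from. Type (I) arises from corner transfer matrices. It was obtained for the unitary Virasoro minimal series from the model of \cite{ABF}, and for integrable modules of affine Lie algebras in \cite{DJKMO,KMN}. The monomial basis of \cite{FF} for the $(2,2k+3)$ series also gives a formula of this type.

Type (II), with $N=1$, is the form taken by the characters in the work of Feigin, Jimbo, Miwa, Mukhin and Takeyama \cite{FJMMT}, which is our starting point. There $L$ counts intertwiners, a vertex is a pair of adjacent heights, and the weights come from quadratic exchange relations. That paper treats the minimal series with $1<p'/p<2$ and the integrable $\widehat{\mathfrak{sl}}_2$ modules. See \cite{NY} for the crystal version of the latter case, and \cite{FJMMT2} for rigged paths with other values of $p'/p$.

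Type (III) was found for many models by Kedem, Klassen, McCoy and Melzer \cite{KKMM}, and for the minimal series in \cite{BMS,W}. These formulas have step $1$ and also allow $q$-binomial factors. Berkovich and McCoy \cite{BM} put this shape forward as a universal one. Its relation to modularity is the subject of Nahm's conjecture \cite{N}, and sums with other steps are studied in \cite{M}.

Each of these results uses a structure special to the models at hand, such as a solvable lattice model, a perfect crystal, a Bailey chain or a hypergeometric four-point function. To our knowledge, it was not known whether formulas of any of the three types exist for an arbitrary rational theory. We use no such structure. We need only that a character is a modular function for a congruence subgroup \cite{Z,DLN}, and that its coefficients are non-negative integers which are eventually non-decreasing. Accordingly, the main result is a theorem on modular forms (Theorem \ref{thm:MOD}).

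The proof writes a character as $f_0+h$. Here $f_0$ is a sum of infinite products with the same leading behavior as the character when $q\to1$. The remainder $h$ is a difference of sums which are of both types (I) and (III) and have strictly smaller growth. The negative part of $h$ is then subtracted from one of the products in $f_0$ in such a way that no sign is left. The simplest subtraction of this kind is
\[
\frac1{1-q}\left(\frac1{(q;q^2)_\infty}-\frac1{(q^2;q^2)_\infty}\right)
=\sum_{j,m\ge0}\frac{q^{2jm+2j+m+1}}{(q^2;q^2)_{j+1}(q^2;q^2)_m}.
\]
The arithmetic difficulty lies in the expression for $h$, which must have small growth and integer coefficients at the same time. A theorem of Khuri-Makdisi \cite{KM} gives an expression with small growth but with denominators. The Tate normal form of an elliptic curve, together with formulas of Streng \cite{St}, gives an integral expression but with large growth. We combine the two by means of the Frobenius congruence.

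Two limitations should be stated. First, our results concern characters. We do not construct vectors labelled by the paths, as is done in \cite{FJMMT}, and the existence of monomial bases for a general rational theory is left open. Second, in (III) we do not control the step, and the quadratic part of $B$ has non-negative coefficients but need not be positive definite. Thus we do not decide whether every character has a fermionic formula of step $1$.

The closest model for our theorem is Soittola's theorem \cite{So}, by which a rational series with non-negative integer coefficients and a dominant pole counts paths in a finite graph. Descriptions of sets of partitions by finite graphs go back to Andrews' linked partition ideals \cite[Chapter 8]{A}. They are developed in the language of automata in \cite{TT,B}, and we use that language too.

The text is organized as follows. Section 2 is combinatorial, and ends with the subtraction. In Section 3 we construct $f_0$ and the expression for $h$. In Section 4 we deduce the formulas for modular forms and for characters.

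\section{Configuration sums and fermionic sums}

\subsection{Classes of $q$-series}
We begin with definitions. A \emph{series} is a formal sum $\sum_ea_eq^e$ with $a_e\in\Z$, whose exponents are rational, bounded below, and have bounded denominators. It is a \emph{polynomial} if it has finitely many terms. We write $F\equiv F'$ if $F-F'$ is a polynomial. A \emph{section} of a series is the sum of its terms with exponents in a given class $\alpha+\Z$. A \emph{tail} is the sum of its terms with exponents above a given bound. All infinite sums of series are required to converge $q$-adically.

The letter $Q$ always denotes $q^N$ for a positive rational $N$. We set
\[
(z;Q)_n=\prod_{i=0}^{n-1}(1-zQ^i),\qquad (Q)_n=(Q;Q)_n,\qquad
G_n(Q)=\frac1{(Q)_n},\qquad G(Q)=\frac1{(Q)_\infty}.
\]
We will often use Euler's identities
\begin{equation}\label{EULER}
\frac1{(z;Q)_\infty}=\sum_{m\ge0}\frac{z^m}{(Q)_m},\qquad
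G=G_j+\sum_{m>j}Q^mG_m.
\end{equation}

A \emph{weighted graph} is a finite directed graph, possibly with loops, with a set of initial vertices and a set of final vertices. Each initial vertex $r$ has a weight $w(r)\in\Q$, and each edge has a weight $w(r,r')\in\Q$. A \emph{path} of length $L\ge0$ is a sequence $(r_0,\ldots,r_L)$ which follows the edges from an initial vertex to a final vertex. We denote by $\cP$ the set of the series (I), and by $\cW_N$ the set of the series (II), taken over all weighted graphs for which they converge.

We call $\Gamma\subset\Z_{\ge0}^n$ \emph{periodic} if, for some $D\ge1$, membership in $\Gamma$ is unchanged when $D$ is added to a coordinate which is at least $D$. Such a set is a finite disjoint union of products of arithmetic progressions, where a single point counts as a progression. A \emph{fermionic sum} is a series
\begin{equation}\label{FERM}
\sum_{m\in\Gamma}\frac{q^{B(m)}}{(Q)_{m_1}\cdots(Q)_{m_n}},
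\end{equation}
where $n\ge0$, $\Gamma$ is periodic, and $B$ is a rational polynomial of degree at most $2$ whose quadratic terms have non-negative coefficients. Let $\cF$ be the set of finite sums of fermionic sums. We set
\[
\cC=\cP\cap\cF,
\]
and write $F\preceq F'$ if $F'-F\in\cC$.

Let $\cR$ be the set of finite sums of series $q^a/(1-Q)^s$ with $s\ge0$. Since $Q$ can be replaced by any of its powers, $\cR$ is closed under sums, products and sections.

\begin{lem}\label{lem:RAT}
Let $U$ be a difference of two elements of $\cR$. If all but finitely many coefficients of $U$ are non-negative, then $U\equiv R$ for some $R\in\cR$. If all of them are non-negative, then $U\in\cR$.
\end{lem}
\begin{proof}
After splitting the exponents into residue classes, we may assume that $U=q^a\sum_{n\ge0}u(n)Q^n$, where $u(n)$ is a polynomial in $n$ for large $n$. This polynomial is zero or has positive leading coefficient. Hence, for large $n_0$, all the finite differences $\Delta^ju(n_0)$ are non-negative integers. Both assertions follow from
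\[
\sum_{n\ge n_0}u(n)Q^n=\sum_j\Delta^ju(n_0)\frac{Q^{n_0+j}}{(1-Q)^{j+1}}.\qedhere
\]
\end{proof}

A set of words in a finite alphabet is \emph{regular} if it is accepted by a deterministic finite automaton.

\begin{lem}\label{lem:WORD}
The elements of $\cP$ are the finite sums of series
\begin{equation}\label{WORD}
\sum_{a_1\cdots a_L\in\Lambda}q^{\,b+\sum_{i=1}^L(i\,u(a_i)+v(a_i))},
\end{equation}
where $\Lambda$ is regular, $b\in\Q$, and $u,v$ are $\Q$-valued functions on the alphabet. If each term of \eqref{WORD} is divided by $(q^N)_L$, the result belongs to $\cW_N$.
\end{lem}
\begin{proof}
The paths from a given initial vertex form a regular set of words in the edges. Conversely, given \eqref{WORD}, let $a_{L+1}$ be a new end symbol with $v(a_{L+1})=0$. Let $r_i$ be the pair consisting of the state of the automaton after reading $a_1\cdots a_i$, and the symbol $a_{i+1}$. This identifies the words of length $L$ in $\Lambda$ with the paths of length $L$ in a finite graph. Set $w(r_0)=b$ and
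\[
w(r_{i-1},r_i)=u(a_i)+v(a_i)-v(a_{i+1}).
\]
Summation by parts shows that $d({\bf r})$ is the exponent in \eqref{WORD}.
\end{proof}

\begin{lem}\label{lem:CLOSE}
Each of $\cP,\cF,\cC$ contains $\cR$, and is closed under sums, products, sections, tails, and the substitutions $q\mapsto q^r$ $(r\in\Q_{>0})$. Every element of $\cF$ can be written with a single integer step.
\end{lem}
\begin{proof}
Sums and substitutions are clear. For a product of two series \eqref{WORD}, we pad the shorter of two words with a blank letter of weight zero, and read the two words in parallel. The exponent in \eqref{WORD} modulo $1$ is computed by a finite automaton, which gives the sections. A tail is obtained by removing finitely many words. The series $1/(1-Q)$ comes from an alphabet with one letter. This settles the case of $\cP$.

For $\cF$, expand $1/(z;Q)_\infty=\prod_{j=0}^{l-1}1/(zQ^j;Q^l)_\infty$ to obtain
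\[
\frac1{(Q)_m}=\sum_{m_0+\cdots+m_{l-1}=m}\frac{Q^{\sum_jjm_j}}{(Q^l)_{m_0}\cdots(Q^l)_{m_{l-1}}}.
\]
Thus the step can be replaced by any of its multiples, and we may use a common integer step. Products are then clear, and a section amounts to a congruence condition on $m$. We have $1/(1-Q)=1/(Q)_1$, so $\cR\subset\cF$. To take the tail of \eqref{FERM} above $q^D$, we remove from $\Gamma$ the finitely many $m$ with $B(m)\le D$. The removed terms lie in $\cR$, and so do their tails by Lemma \ref{lem:RAT}.
\end{proof}

In particular, relations $\preceq$ can be added, and can be multiplied by elements of $\cC$.

\subsection{Differences of infinite products}
For $z=q^a$ with $a>0$, and for $J\ge0$, set
\[
\Phi(z)=\sum_{i,j\ge0}\frac{z^iQ^j}{(Q)_{i+j+1}},\qquad
\Psi_J=\sum_{J<j<m}\frac{Q^{j+m}}{(Q)_m}.
\]
By \eqref{EULER} we have
\begin{align}
\frac1{(z;Q)_\infty}-G&=(z-Q)\Phi(z),\label{PHI}\\
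\frac{Q^{J+1}}{1-Q}\,G-(G-G_J)&=\sum_{j>J}Q^j(G-G_j)=\Psi_J.\label{PSI}
\end{align}

\begin{lem}\label{lem:PROD}
The series $\sum_{m\ge J}z^m/(Q)_m$, $\Phi(z)$ and $\Psi_J$ belong to $\cC$.
\end{lem}
\begin{proof}
Consider the words in $0,1$ which contain $m$ ones and do not end in $0$. Give such a word the weight $Q^s$, where $s$ is the sum of the positions at which a maximal run of ones ends. Let $D_m$ be the sum of these weights. MacMahon's formula for the major index of the words with $m$ ones and $n$ zeros \cite[Chapter 3]{A} gives, as $n\to\infty$, the equality $D_0+\cdots+D_m=G_m$. Hence $D_m=Q^m/(Q)_m$.

Now mark the end of each run, and color an initial segment of the ones red and the other ones blue. Lower bounds on the numbers of red and blue ones are regular conditions. A fixed power of $q$ for each red or blue one is a term $v$ in \eqref{WORD}. Therefore the three series lie in $\cP$.

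The first series lies in $\cF$ by definition. For the second, put $t_j=G_j/(zQ^j;Q)_\infty$. Then
\[
t_j-t_{j+1}=\frac{(z-Q)Q^j}{(Q)_{j+1}(zQ^j;Q)_\infty}.
\]
Sum over $j\ge0$, regarding $z$ as a variable, and compare with \eqref{PHI}. For the third, insert $G=G_j/(Q^{j+1};Q)_\infty$ in \eqref{PSI}. We obtain
\[
\Phi(z)=\sum_{j,m\ge0}\frac{Q^{j+jm}z^m}{(Q)_{j+1}(Q)_m},\qquad
\Psi_J=\sum_{j>J,\ m\ge1}\frac{Q^{j+m+jm}}{(Q)_j(Q)_m}.\qedhere
\]
\end{proof}

\subsection{Theta series and Lambert series}
We also need sums without denominators. A \emph{chain sum} in $n$ variables is a series $\sum_{x\in X}q^{P(x)}$ of the following kind. The set $X\subset\Z_{\ge0}^n$ is cut out of a periodic set by inequalities $x_i\le x_j$ or $x_i<x_j$. The exponent $P$ is an affine function plus a non-negative combination of terms $x_j^2$ and $x_j^2-x_i^2$, the latter only for pairs such that $x_i\le x_j$ on $X$.

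Let $\cK_n$ be the set of finite sums of products $RT$, where $R\in\cR$ and $T$ is a chain sum in at most $n$ variables. We have $\cK_n\cK_{n'}\subset\cK_{n+n'}$. Set $\cK=\bigcup_n\cK_n$.

\begin{lem}\label{lem:CHAIN}
We have $\cK\subset\cP$, and $\cK_n\,G(Q)^n\subset\cC$ for every $Q$.
\end{lem}
\begin{proof}
Encode $x$ by the word of length $\max_ix_i$ whose $t$-th letter is $\{i\mid x_i\ge t\}$. The words coming from $X$ form a regular set. Since $x_i=\sum_{t=1}^{x_i}1$ and $x_i^2=\sum_{t=1}^{x_i}(2t-1)$, a chain sum has the form \eqref{WORD}.

Next, split $X$ according to the relative order of the coordinates, including ties. On each piece take as variables the smallest value and the gaps between consecutive distinct values. These variables $d_i$ run over a periodic set, and the quadratic part of $P$ has non-negative coefficients in them. For each $d_i$ we use one factor
\[
G(Q)=\sum_{m\ge0}\frac{Q^{(d_i+1)m}}{(Q)_{d_i}(Q)_m}.
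\]
The result is a fermionic sum. The unused factors $G(Q)$ lie in $\cC$.
\end{proof}

We call $T\in\cK$ \emph{tame} if $R-T\in\cK$ for some $R\in\cR$. Sums and products of tame series are tame. Let $\cL$ be the ring of differences of tame series. It is stable under $q\mapsto q^r$.

\begin{lem}\label{lem:TAME}
\textup{(i)} The series $\sum_{y\ge0}q^{\beta y^2+ay+b}$ with $\beta>0$ are tame.

\textup{(ii)} The series $\sum q^{mn/\ell}$, summed over $m,n\ge1$ in given residue classes modulo $\ell$, are tame.

\textup{(iii)} We have $(Q)_\infty^3=T_+-T_-$, where $T_\pm\in\cK_2$ and $R_\pm-T_\pm\in\cK_4$ for some $R_\pm\in\cR$.
\end{lem}
\begin{proof}
Consider a chain sum in $n$ variables of the form
\begin{equation}\label{BASIC}
T=\sum_Xq^{\beta(y^2-x^2)+ay+b}\qquad(\beta,a>0),
\end{equation}
where $y$ is a variable which bounds all the others on $X$, and $x$ is a variable or $0$. The series $R=(1-q^\beta)^{-1}\sum_Xq^{ay+b}$ lies in $\cR$, as one sees in the variables $d_i$ above. We have
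\[
R-T=\frac{q^\beta}{1-q^\beta}\,T+\sum_X\ \sum_{0\le l<y^2-x^2}q^{\beta l+ay+b}.
\]
Each $l$ is uniquely of the form $z^2-x^2+j$ with $x\le z<y$ and $0\le j\le2z$. Either $j\le z$, or $j=z+1+j'$ with $0\le j'<z$. Hence $R-T\in\cK_{n+2}$.

In (i), we remove finitely many terms and shift $y$ so that $a>0$. In (ii), we treat $m\ge n$ and $m<n$ separately and set $x=|m-n|$, $y=m+n-1$. Then $4mn=y^2-x^2+2y+1$, and the range is given by $x<y$ and congruences. For (iii), we use Jacobi's identity
\[
(Q)_\infty^3=\sum_{y\ge0}(-1)^y(2y+1)Q^{y(y+1)/2}
\]
and $2y+1=\#\{z\mid 0\le z\le y\}+\#\{z\mid 0\le z<y\}$. In each case we get sums of the form \eqref{BASIC}.
\end{proof}

By (i) and the triple product identity, $\cL$ contains $(Q)_\infty$, and also $(q^a;Q)_\infty(Qq^{-a};Q)_\infty(Q)_\infty$ for $0<a<N$.

\begin{lem}\label{lem:FROB}
Let $\Theta$ be a finite product of series $(q^{N_i})_\infty$, and let $p$ be a prime. Then $\Theta^{p^j}-\Theta(q^{p^j})\in p\cL$ for all $j\ge1$.
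\end{lem}
\begin{proof}
By induction it is enough to take $j=1$. The maps $Z\mapsto Z^p$ and $Z\mapsto Z(q^p)$ are ring homomorphisms from $\cL$ to $\cL/p\cL$. By the pentagonal number theorem, it suffices to show that they agree on a series $T=\sum_yq^{P(y)}$ as in Lemma \ref{lem:TAME} (i). We have
\[
T^p=\sum_{\substack{n_1+\cdots+n_l=p\\ n_i\ge1}}\frac{p!}{n_1!\cdots n_l!}
\sum_{y_1<\cdots<y_l}q^{n_1P(y_1)+\cdots+n_lP(y_l)}.
\]
Each inner sum $T'$ is tame, because $T^p$ is tame and $T^p-T'\in\cK$. The coefficient is divisible by $p$ unless $l=1$, and that term is $T(q^p)$.
\end{proof}

\subsection{Subtraction of series of smaller growth}
Let $g>0$. We call $T\in\cC$ \emph{$g$-small} if
\begin{equation}\label{SMALL}
T\preceq R\,G(q^N)^K\quad\text{for some $R\in\cR$, $N>0$ and $K\in\Z_{\ge0}$ with $K/N<g$.}
\end{equation}
Let $\cS_g$ be the set of differences of $g$-small series, and set $\cS_0=\bigcap_{g>0}\cS_g$.

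\begin{lem}\label{lem:SMALL}
\textup{(i)} In \eqref{SMALL} we may replace $(N,K)$ by $(lN,lK)$ for any integer $l\ge1$, after changing $R$.

\textup{(ii)} $\cS_g$ is an additive group, and $\cS_g\cS_{g'}\subset\cS_{g+g'}$.

\textup{(iii)} $\cS_0$ is a ring which contains $\cL$.
\end{lem}
\begin{proof}
Put $Q=q^{lN}$. Then $G(q^N)$ is the product of the series $1/(z;Q)_\infty$ for $z=q^N,\ldots,q^{lN}$. By \eqref{PHI},
\[
\frac{G(Q)}{1-z}-\frac1{(z;Q)_\infty}=Q\,\Phi(zQ)\in\cC.
\]
This proves (i). It allows us to use a common $N$ for finitely many series, and (ii) follows.

By (ii), $\cS_0$ is a ring. Let $T$ be tame, with $T$ and $R-T$ in $\cK_n$, and put $s=n+2$. For any $Q=q^N$, Lemma \ref{lem:TAME} (iii) gives
\[
T=\sum_{\epsilon_1,\ldots,\epsilon_s=\pm}\epsilon_1\cdots\epsilon_s\,
T\,T_{\epsilon_1}\cdots T_{\epsilon_s}\,G(Q)^{3s}.
\]
We have $TT_{\epsilon_1}\cdots T_{\epsilon_s}\in\cK_{n+2s}$. Replacing one factor at a time, we also find
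\[
RR_{\epsilon_1}\cdots R_{\epsilon_s}-TT_{\epsilon_1}\cdots T_{\epsilon_s}\in\cK_{n+2s+2}=\cK_{3s}.
\]
By Lemma \ref{lem:CHAIN}, each $TT_{\epsilon_1}\cdots T_{\epsilon_s}G(Q)^{3s}$ is $g$-small if $3s/N<g$. Since $s$ does not depend on $N$, we get $T\in\cS_0$.
\end{proof}

A \emph{product of density $g$} is a series
\begin{equation}\label{PRODUCT}
P=\prod_{i=1}^n\frac1{(q^{a_i};q^N)_\infty},\qquad g=\frac nN,
\end{equation}
where $a_i,N$ are integers and $0<a_i\le N$. We call it \emph{primitive} if some $a_i$ equals $1$. Here $N$ can be replaced by any of its multiples without affecting the density or primitivity.

\begin{prop}\label{prop:SUB}
Let $P$ be a primitive product of density $g$, and let $h\in\cS_g$ have exponents in $\alpha+\Z$. Then $q^\alpha P+h\equiv F$ for some $F\in\cC$.
\end{prop}
\begin{proof}
Write $h=T'-T$ with $T',T\in\cC$ and $T\preceq RG^K$, where $G=G(Q)$, $Q=q^N$ and $K/N<g$. By Lemma \ref{lem:SMALL} (i), we may assume that $N$ is the integer in \eqref{PRODUCT} and that $gN\ge K+2$. Taking sections, we may assume that $R$ has exponents in $\alpha+\Z$. It suffices to show that $q^\alpha P-RG^K$ lies in $\cC$ up to a polynomial.

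We first bound $P$ from below. Lemma \ref{lem:PROD} and \eqref{PHI} give
\[
\frac1{(q;Q)_\infty}\succeq\frac1{1-q},\qquad
\frac1{1-q}\cdot\frac1{(q^a;Q)_\infty}\succeq\frac G{1-q}\quad(0<a\le N),
\]
because $(q^a-Q)/(1-q)$ is a polynomial with non-negative coefficients. We apply the first relation to one factor of $P$, and the second to the other $gN-1$ factors in turn. Since $G\succeq1$, we obtain
\begin{equation}\label{LOWER}
P\succeq\frac{G^{K+1}}{1-q}.
\end{equation}

Next we bound $RG^K$ from above. For every $J$ we have $G_J\preceq G$, and hence $G^K-G_J^K\preceq K(G-G_J)G^{K-1}$. Set $R'=KR/(1-Q)$. By \eqref{PSI},
\begin{equation}\label{UPPER}
RG^K\preceq RG_J^K+Q^{J+1}R'G^K.
\end{equation}
The point is that $R'$ does not depend on $J$.

Choose $j\ge1$ such that the coefficient of $q^{\alpha+n}$ in $R'$ is $O(n^{j-1})$, and put $U=q^\alpha G_j/(1-q)$. The coefficient of $q^{\alpha+n}$ in $U$ is at least a positive constant times $n^j$. Therefore $U-Q^{J+1}R'$ has non-negative coefficients for large $J$, and it lies in $\cR$ by Lemma \ref{lem:RAT}. Fix such a $J$.

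Now $RG_J^K\in\cR$. For large $j'>j$, the coefficients of $U'=q^\alpha Q^{j'}G_{j'}/(1-q)$ eventually exceed those of $RG_J^K$. Thus $U'-RG_J^K$ lies in $\cR$ up to a polynomial. By \eqref{EULER} we have $G\succeq G_j+Q^{j'}G_{j'}$, and so \eqref{LOWER} gives
\[
q^\alpha P\succeq(U+U')G^K\succeq Q^{J+1}R'G^K+U'.
\]
Together with \eqref{UPPER}, this yields $q^\alpha P-RG^K\succeq U'-RG_J^K$.
\end{proof}

\section{Decomposition of modular forms}

\subsection{Growth at the cusps}
Let $q=e^{2\pi i\tau}$, $\eta=q^{1/24}(q)_\infty$ and $\theta=\sum_{n\in\Z}q^{n^2}$. By a \emph{modular form} of weight $k\in\frac12\Z$ we mean a holomorphic function $f$ on the upper half plane such that $f/\eta^{2k}$ is invariant under some principal congruence subgroup $\Gamma(N)$ and is meromorphic at the cusps. The functions $\eta$ and $\theta$ have weight $1/2$. The forms of a given weight are stable under $\tau\mapsto r\tau+x$ for $r\in\Q_{>0}$, $x\in\Q$.

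Let $f\ne0$, and let $x=a/b$ be a reduced fraction with $b>0$. Let $q^{-\nu_x}$ be the leading power in the transform of $f$ by a matrix in $SL_2(\Z)$ with first column $(a,b)$. Then, as $y\to+0$,
\begin{equation}\label{ASYM}
f(x+iy)\sim\kappa_x(f)\,y^{-k}\exp\Bigl(\frac{\pi\gamma_x(f)}{12y}\Bigr),\qquad
\gamma_x(f)=\frac{24\nu_x}{b^2},
\end{equation}
with $\kappa_x(f)\ne0$. We set $\gamma_x(0)=-\infty$. The form is holomorphic at the cusps if and only if $\gamma_x(f)\le0$ for all $x\in\Q$. For example,
\begin{equation}\label{ETA}
\gamma_{a/b}\bigl(\eta(N\tau)\bigr)=-\frac{\gcd(b,N)^2}{Nb^2}\qquad(N\in\Z_{>0}).
\end{equation}
The numbers $\nu_x$ take finitely many rational values. If the exponents of $f$ lie in one class modulo $\Z$, then $\gamma_x(f)$ depends only on $x$ modulo $\Z$. In that case it exceeds a given positive number for only finitely many classes $x$.

We call a modular form $f$ \emph{dominant} if it has integer coefficients, its exponents lie in one class modulo $\Z$, and
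\[
\gamma_0(f)>0,\qquad\kappa_0(f)>0,\qquad\gamma_x(f)<\gamma_0(f)\quad(x\notin\Z).
\]

\begin{lem}\label{lem:DOM}
Let $f=q^\alpha\sum_{n\ge0}a_nq^n$ be a modular form with a pole at some cusp. If $a_n\in\Z_{\ge0}$, and $a_{n+1}\ge a_n$ for large $n$, then $f$ is dominant.
\end{lem}
\begin{proof}
From $|f(x+iy)|\le f(iy)$ we get $\gamma_x(f)\le\gamma_0(f)$. Hence $\gamma_0(f)>0$, and clearly $\kappa_0(f)>0$. The series $(1-q)f$ has finitely many negative coefficients. For $x\notin\Z$, the same estimate applied to it gives $f(x+iy)=O(y)f(iy)$. The power of $y$ in \eqref{ASYM} does not depend on $x$, so $\gamma_x(f)<\gamma_0(f)$.
\end{proof}

We use the following theorem of Shimura (see \cite[Theorem 3.1 and Remark 3.2]{BN}). Let $F$ be a modular function for $\Gamma(N)$ with rational coefficients, and let $\mu=\left(\begin{smallmatrix}a&a'\\b&b'\end{smallmatrix}\right)\in SL_2(\Z)$. Then $F(\mu\tau)$ has coefficients in $\Q(\zeta)$, where $\zeta=e^{2\pi i/N}$. The automorphism $\zeta\mapsto\zeta^\lambda$ sends it to $F(\mu_\lambda\tau)$, where $\mu_\lambda\in SL_2(\Z)$ is congruent to $\left(\begin{smallmatrix}a&\lambda a'\\\lambda^{-1}b&b'\end{smallmatrix}\right)$ modulo $N$.

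\begin{lem}\label{lem:GAL}
Let $f\ne0$ have rational coefficients, and let $f/\eta^{2k}$ be invariant under $\Gamma(N)$. Then $\kappa_0(f)$ lies in a real cyclotomic field. Moreover $\nu_{a/b}=\nu_{a/\delta}$, where $\delta=\gcd(b,N)$.
\end{lem}
\begin{proof}
Apply Shimura's theorem to $F=f/\eta^{2k}$. The first assertion follows because $\eta(iy)=y^{-1/2}\eta(i/y)$ and $f(iy)$ is real. For the second, choose a unit $\lambda$ modulo $N$ such that $\lambda^{-1}b$ is congruent to $\delta$. The leading exponent of $F(\mu\tau)$ is unchanged by Galois conjugation, and depends only on the first column of $\mu$ modulo $N$.
\end{proof}

\subsection{The main term}
In this subsection we reproduce the leading behavior of a dominant form by infinite products. For integers $0<a<n$, set
\[
\rho_{a,n}(\tau)=\frac{q^{-e(a,n)}}{(q^a;q^n)_\infty(q^{n-a};q^n)_\infty},\qquad
e(a,n)=\frac n{12}-\frac a2+\frac{a^2}{2n}.
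\]
Up to a constant, this is the inverse of a Siegel function evaluated at $n\tau$. By the transformation law of these functions \cite[Chapters 2 and 3]{KL}, it is a modular form of weight $0$, and
\begin{equation}\label{RHO}
\gamma_0\bigl(\rho_{a,n}(r\tau)\bigr)=\frac2{nr},\qquad
\kappa_0\bigl(\rho_{a,n}(r\tau)\bigr)=\frac1{2\sin(\pi a/n)}.
\end{equation}
Thus we can make the growth small without changing the constant. If $12n$ divides $r$, the exponents of $\rho_{a,n}(r\tau)$ are integers.

\begin{lem}\label{lem:CYC}
Every positive number $\kappa$ in a real cyclotomic field is a finite sum of products of numbers $1/(2\sin(\pi a/n))$, $0<a<n$.
\end{lem}
\begin{proof}
Let $\Sigma$ be the semiring of such sums. Since $\prod_{a=1}^{n-1}2\sin(\pi a/n)=n$, it contains the positive rationals and all the numbers $2\sin(\pi a/n)$.

Choose $n\ge3$ with $\kappa\in\Q(\cos(\pi/n))$, and put $s=(s_1,\ldots,s_{n-1})$, $s_a=2\sin(\pi a/n)$. The ratios $s_a/s_1$ span this field, so $\kappa=(v\cdot s)/s_1$ for some $v\in\Q^{n-1}$. Let $C$ be the matrix with $2$ on the diagonal, $1$ next to the diagonal, and $0$ elsewhere. It is symmetric and positive definite. Its largest eigenvalue is simple, has eigenvector $s$, and equals
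\[
\beta=2+2\cos\frac\pi n=\Bigl(\frac{\sin(\pi/n)}{\sin(\pi/2n)}\Bigr)^2.
\]
Since $v\cdot s>0$, the vector $\beta^{-m}C^mv$ tends to a positive multiple of $s$. For large $m$ the entries of $C^mv$ are therefore positive rationals, and $\kappa=\beta^{-m}s_1^{-1}(C^mv)\cdot s\in\Sigma$.
\end{proof}

\begin{prop}\label{prop:MAIN}
Let $f$ be a dominant form of weight $k$ with exponents in $\alpha+\Z$, and set $g=\gamma_0(f)$. There is a modular form of weight $k$,
\[
f_0=\theta^{\max(2k,0)}\sum_{t=1}^lq^{\alpha_t}P_t\qquad(l\ge1,\ \alpha_t\in\alpha+\Z),
\]
such that each $P_t$ is a primitive product of density $g$, and $\gamma_x(f-f_0)<g$ for all $x\in\Q$.
\end{prop}
\begin{proof}
Put $Y=\theta^{2k}$ if $k\ge0$. If $k<0$, put $Y=\eta(N\tau)^{2k}$ with $N$ a multiple of $24$. Consider
\[
X=\rho_{1,n}(\tau)\,\rho_{1,n'}(r\tau)\,Y.
\]
If $12$ divides $n'$, the fraction $e(1,n')=(n'^2/6-n'+1)/(2n')$ is reduced. Take $n'$ divisible by $12$ and by the denominator of $\alpha+e(1,n)$. Then there are arbitrarily large integers $r$ for which $X$ has exponents in $\alpha+\Z$. Taking $n,r,N$ large, we have $\gamma_0(X)<g$.

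By Lemmas \ref{lem:GAL} and \ref{lem:CYC}, we can write $\kappa_0(f)/\kappa_0(X)=u_1+\cdots+u_l$, where each $u_t$ is a product of the constants in \eqref{RHO}. Take the corresponding product of functions $\rho_{a,n}(r\tau)$, with each $r$ a large multiple of $12n$. This gives a form $X_t$ with integer exponents, such that $\kappa_0(X_t)=u_t$ and $\gamma_0(XX_t)<g$. The form $\rho_{1,6}(12r\tau)^m$ has integer exponents, $\kappa_0=1$ and $\gamma_0=m/(36r)$. Multiplying $X_t$ by a suitable one, we arrange that $\gamma_0(XX_t)=g$.

Set $f_0=\sum_tXX_t$. Each summand has the required shape. Indeed, a factor $1/(q^a;q^N)_\infty$ contributes $1/N$ both to the density and to $\gamma_0$, and $\rho_{1,n}(\tau)$ makes the product primitive. The leading terms of $f$ and $f_0$ at $0$ agree, so $\gamma_x(f-f_0)<g$ for $x\in\Z$.

Let $x\notin\Z$, and let $P$ be a primitive product \eqref{PRODUCT}. The power series $\log P-q/(1-q^N)$ has non-negative coefficients. Hence, for $\tau=x+iy$,
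\[
\log P(|q|)-\log|P(q)|\ge\frac{|q|}{1-|q|^N}-\mathrm{Re}\,\frac q{1-q^N}.
\]
For small $y$ the right hand side is at least a positive constant times $1/y$. Since $\gamma_x(\theta)\le0$, we get $\gamma_x(f_0)<g$. We also have $\gamma_x(f)<g$, because $f$ is dominant.
\end{proof}

\subsection{The remainder}
Our next goal is the following.

\begin{prop}\label{prop:REM}
Let $g>0$. Let $h$ be a modular form with integer coefficients, whose exponents lie in one class modulo $\Z$. If $\gamma_x(h)<g$ for all $x\in\Q$, then $h\in\cS_g$.
\end{prop}

We need three lemmas. The first expresses a form by tame series, at the cost of a denominator.

\begin{lem}\label{lem:KM}
Let $A$ be a modular form of integer weight $k\ge2$ which has integer coefficients and is holomorphic at the cusps. Then $DA\in\cL$ for some integer $D\ge1$.
\end{lem}
\begin{proof}
Since $\eta^2$ is modular for $\Gamma(12)$, $A$ is a modular form in the usual sense for some $\Gamma(\ell)$, $\ell\ge3$. By Khuri-Makdisi's theorem \cite[Theorem 5.1]{KM}, every such form of weight at least $2$ is a polynomial over $\C$ in the Eisenstein series of weight $1$ for $\Gamma(\ell)$. These are linear combinations of $1$ and the series in Lemma \ref{lem:TAME} (ii); see \cite[Section 2]{BN}. Thus $A$ is a $\C$-linear combination of elements of $\cL$. Applying a $\Q$-linear projection $\C\to\Q$ to the coefficients, we see that it is a $\Q$-linear combination of them.
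\end{proof}

The second lemma gives an integral expression, at the cost of a large product.

\begin{lem}\label{lem:UNIT}
Let $F$ be a modular form of weight $0$ with integer coefficients. Then $F\Theta\in\cL$ for some finite product $\Theta$ of series $(q^{N_i})_\infty$.
\end{lem}
\begin{proof}
Replacing $\tau$ by a multiple, we may assume that $F\in\Z((q))$ and that $F$ is invariant under $\Gamma_1(N)$ with $N\ge5$.

Let $Y$ be the scheme over $\Z$ which classifies elliptic curves $E$ with a section $P$ such that $NP=0$ and $P$ has order $N$ in every geometric fiber. The map $E\mapsto E/\langle P\rangle$ identifies $Y$ with the moduli scheme of elliptic curves with an embedding of $\mu_N$. It is a smooth affine curve over $\Z$ with geometrically irreducible fibers. Its complex points form the modular curve for $\Gamma_1(N)$, through $\tau\mapsto(\C^\times/q^{N\Z},q)$. The $q$-expansion principle for this model says that a regular function on $Y_\C$ whose expansion lies in $\Z((q))$ is a regular function on $Y$. For these facts see \cite[Chapter II]{K} and \cite[Sections 9.3 and 12.3]{DI}. Hence $F\in\mathcal O(Y)$.

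Since $P$ does not have order $1$, $2$ or $3$ in any fiber, the pair $(E,P)$ has a unique Tate normal form
\[
y^2+(1-c)xy-by=x^3-bx^2,\qquad P=(0,0).
\]
Let $\Delta\in\Z[b,c]$ be its discriminant, and let $\psi_m\in\Z[b,c]$ be the value at $P$ of the $m$-th division polynomial. Then $Y$ is the closed subscheme $NP=0$ of
\[
\mathrm{Spec}\ \Z[b,c,\Delta^{-1},\psi_2^{-1},\ldots,\psi_{N-1}^{-1}].
\]
We have $\psi_2=-b$ and $\psi_4=b^5c$. Therefore $\mathcal O(Y)$ is generated over $\Z$ by $\Delta^{\pm1}$ and the $\psi_m^{\pm1}$ with $m<N$. Put $H_m=1/\rho_{m,N}$ and $t=H_1^2H_3/H_2^3$. By \cite[Lemma 3.3]{St}, with $\tau$ replaced by $N\tau$, the expansions of these generators are
\[
\psi_m=t^{m^2-1}H_m/H_1,\qquad\Delta=(tH_1)^{12}.
\]
So $F$ is a Laurent polynomial over $\Z$ in $H_1,\ldots,H_{N-1}$.

We know that $H_m(q^N)_\infty\in\cL$. Moreover, $H_1\cdots H_{N-1}$ equals $(q)_\infty^2/(q^N)_\infty^2$ up to a power of $q$. Hence each $H_m^{\pm1}$ lies in the ring obtained from $\cL$ by inverting $(q)_\infty(q^N)_\infty$, and so does $F$.
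\end{proof}

The third lemma removes both costs.

\begin{lem}\label{lem:SAT}
Let $A$ be a series and $p$ a prime. Suppose that $pA\in\cS_0$, and that $A\Theta\in\cL$ for a finite product $\Theta=\prod_i(q^{N_i})_\infty$. Then $A\in\cS_0$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:FROB}, we have $\Theta^{p^j}=\Theta(q^{p^j})+pZ_j$ with $Z_j\in\cL$. Hence, by Lemma \ref{lem:SMALL} (iii),
\[
A\,\Theta(q^{p^j})=(A\Theta)\,\Theta^{p^j-1}-(pA)Z_j\in\cS_0.
\]
Given $\varepsilon>0$, the series $1/\Theta(q^{p^j})=\prod_iG(q^{N_ip^j})$ lies in $\cS_\varepsilon$ for large $j$. Therefore $A\in\cS_{2\varepsilon}$ for every $\varepsilon>0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:REM}]
We may assume $h\ne0$. Let $k$ be its weight, and let $h/\eta^{2k}$ be invariant under $\Gamma(N_0)$. There is a number $g'$ with $0<g'<g$ such that $\gamma_x(h)\le g'$ for all $x$. By Lemma \ref{lem:GAL},
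\[
\gamma_{a/b}(h)\le g'\,\frac{\gcd(b,N_0)^2}{b^2}.
\]
Choose a large multiple $N$ of $N_0$ and an integer $K$ such that $g'\le K/N<g$ and $k'=k+K/2$ is an integer with $k'\ge2$. By \eqref{ETA}, the form $A=h\,\eta(N\tau)^K$ is holomorphic at the cusps.

Lemma \ref{lem:KM} gives $DA\in\cL\subset\cS_0$. Lemma \ref{lem:UNIT}, applied to $A/\eta^{2k'}$, gives $A\Theta\in\cL$. Using Lemma \ref{lem:SAT}, we remove the prime factors of $D$ one at a time, and obtain $A\in\cS_0$. Since $K/N<g$, we conclude that $h=q^{-KN/24}A\,G(q^N)^K\in\cS_g$.
\end{proof}

\section{Character formulas}

\subsection{Dominant modular forms}
We now combine the results of Sections 2 and 3. The term $R$ in the next statement will be needed for rigged paths.

\begin{prop}\label{prop:DOM}
Let $f$ be a dominant form of weight $k$, and let $R\in\cR$. Suppose that both have exponents in $\alpha+\Z$. Then $f-R\equiv F$ for some $F\in\cP$. If $k\le0$, we can take $F\in\cC$.
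\end{prop}
\begin{proof}
Take $g$ and $f_0$ as in Proposition \ref{prop:MAIN}. By Proposition \ref{prop:REM}, the series $h=f-f_0-R$ lies in $\cS_g$. We have
\[
f-R=(q^{\alpha_1}P_1+h)+(f_0-q^{\alpha_1}P_1).
\]
By Proposition \ref{prop:SUB}, the first term lies in $\cC$ up to a polynomial. If $k\le0$, the second term is $\sum_{t\ge2}q^{\alpha_t}P_t$, which lies in $\cC$ by Lemma \ref{lem:PROD}. If $k>0$, it lies in $\cP$, because $\theta-1\in\cK\subset\cP$.
\end{proof}

\begin{prop}\label{prop:RIG}
Let $f$ be a modular form with non-negative integer coefficients, and let $N$ be a positive integer. If $\eta(N\tau)f$ is dominant, then $f\in\cW_N$.
\end{prop}
\begin{proof}
Put $Q=q^N$. The set $\cW_N$ is closed under sums and under multiplication by powers of $q$. By Lemma \ref{lem:WORD}, it contains $G_j$, $G-G_j=\sum_{m>j}Q^mG_m$ and $\Psi_J$. It also contains $FG$ for every $F\in\cP$. To see this, multiply the term of a word of length $L$ by $G=G_L+\sum_{m>L}Q^mG_m$. This amounts to appending $m-L\ge0$ new letters, of which the last has $u=N$ and the others have weight zero.

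For $j,n\ge1$ we have
\begin{equation}\label{PUSH}
G_j=Q^{nj}G_j+\sum_{i=0}^{n-1}Q^{ij}G_{j-1}.
\end{equation}
Given a finite sum of series $q^aG_j$, we apply \eqref{PUSH} in decreasing order of $j$. The sum becomes a polynomial with non-negative coefficients plus $\sum_iq^{b_i}G_{j_i}$, where the $b_i$ are distinct and as large as we please.

Let the exponents of $f$ lie in $\alpha+\Z$. By Proposition \ref{prop:DOM},
\[
(Q)_\infty f=F+\frac{q^\alpha}{(1-q)^2}-E,
\]
where $F\in\cP$ and $E$ is a polynomial. We may assume that $E$ has non-negative coefficients and exponents in $\alpha+\Z$. Using \eqref{PSI}, we get
\[
f=FG+E\Psi_J+UG-EG_J,\qquad U=\frac{q^\alpha}{(1-q)^2}-\frac{Q^{J+1}E}{1-Q}.
\]
For large $J$ we have $U=\sum_{n\ge0}u_nq^{\alpha+n}$ with all $u_n\ge1$. Write $EG_J\equiv\sum_iq^{b_i}G_{j_i}$ with distinct $b_i\in\alpha+\Z_{\ge0}$. Then
\[
UG-EG_J\equiv\Bigl(U-\sum_iq^{b_i}\Bigr)G+\sum_iq^{b_i}(G-G_{j_i}).
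\]
The series in the first parentheses lies in $\cR$ by Lemma \ref{lem:RAT}. Hence $f=W+E'$, where $W\in\cW_N$ and $E'$ is a polynomial.

Let $D$ bound the exponents of $E'$. Remove from $W$ the finitely many paths with $d({\bf r})\le D$, and rewrite their contribution by \eqref{PUSH}. This gives $f=W'+E''$, where $W'\in\cW_N$ has only exponents above $D$, and $E''-E'$ is a polynomial with non-negative coefficients. Up to $q^D$ the coefficients of $E''$ are those of $f$. Thus $E''$ has non-negative coefficients, and it is a sum over paths of length $0$.
\end{proof}

\begin{thm}\label{thm:MOD}
Let $f=q^\alpha\sum_{n\ge0}a_nq^n$ be a modular form of weight $k$ with a pole at some cusp. Suppose that $a_n\in\Z_{\ge0}$, and that $a_{n+1}\ge a_n$ for large $n$. Then $f\in\cP$, and $f\in\cW_N$ for all large $N$. If $k\le0$, then also $f\in\cF$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:DOM}, $f$ is dominant. Take $F$ as in Proposition \ref{prop:DOM} with $R=0$. Then $f$ is the sum of a tail of $F$ and a polynomial with non-negative coefficients. Lemma \ref{lem:CLOSE} gives the assertions on $\cP$ and $\cF$.

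Choose $g'$ with $0<g'<\gamma_0(f)$ such that $\gamma_x(f)\le g'$ for $x\notin\Z$. By \eqref{ETA}, the form $\eta(N\tau)f$ is dominant when $1/N<\gamma_0(f)-g'$. Now apply Proposition \ref{prop:RIG}.
\end{proof}

\begin{rem}
Let $p(n)$ be the number of partitions of $n$. Suppose that $\ell$ divides $p(an+b)$ for all $n\ge0$, where $0\le b<a$. Up to a power of $q$, the series $\ell^{-1}\sum_np(an+b)q^n$ satisfies the hypotheses of Theorem \ref{thm:MOD} with $k=-1/2$. Thus, for every congruence of Ramanujan type, the quotient has formulas of types \textup{(I)}, \textup{(II)} and \textup{(III)}.
\end{rem}

\subsection{Rational vertex operator algebras}
Let $V$ be a strongly rational VOA, that is, one which is simple, self-dual, of CFT type, rational and $C_2$-cofinite. Let $c$ be its central charge. Denote its simple modules by $M_0=V,M_1,\ldots,M_n$, and their lowest conformal weights by $\Delta_0,\ldots,\Delta_n$. Set
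\[
\chi_i=\mathrm{tr}_{M_i}\,q^{L_0-c/24},\qquad\ceff=c-24\min_i\Delta_i.
\]
We use three known results. The span of the $\chi_i$ is stable under $SL_2(\Z)$ \cite{Z}; in particular $\chi_i(-1/\tau)=\sum_jS_{ij}\chi_j(\tau)$, where $S$ is the modular $S$-matrix of $V$. Each $\chi_i$ is a modular function for a congruence subgroup \cite{DLN}. For each $j$ we have $S_{0j}\ne0$, and $M_i\mapsto S_{ij}/S_{0j}$ is a ring homomorphism from the fusion ring to $\C$ \cite{H}.

\begin{thm}\label{thm:VOA}
Let $\chi$ be the character of a simple module of a strongly rational VOA.

\textup{(i)} $\chi$ is a configuration sum \textup{(I)} on a finite weighted graph.

\textup{(ii)} For every sufficiently large $N$, $\chi$ is a rigged path sum \textup{(II)} of step $N$. If only one simple module has minimal conformal weight, this holds for every positive integer $N$ with $N\ceff>1$.

\textup{(iii)} For some $N$, $\chi$ is a finite sum \textup{(III)} of fermionic sums of step $N$.
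\end{thm}
\begin{proof}
Let $\chi=\chi_i$. If $\chi$ has no pole at any cusp, it is a constant positive integer and the assertions are trivial. Assume that it has a pole.

Suppose that $v\in M_i$ is a non-zero vector of weight $\Delta$ with $L_{-1}v=0$. Since $L_1$ acts locally nilpotently, $v$ generates a finite-dimensional module over the $\mathfrak{sl}_2$ spanned by $L_{-1},L_0,L_1$. Hence $-\Delta$ is a weight of $M_i$, which is impossible for large $\Delta$. Thus $L_{-1}$ is injective in large weights, and the coefficients of $\chi$ are eventually non-decreasing. Theorem \ref{thm:MOD} with $k=0$ gives (i), (iii), and the first part of (ii).

Now suppose that $M_o$ is the only simple module of minimal weight. Since $\chi_j(iy)>0$, the limit $y\to+0$ shows that $S_{jo}\ge0$ for all $j$. The fusion product of $M_i$ and its dual $M_{i'}$ contains $V$. Hence
\[
\frac{S_{io}}{S_{0o}}\cdot\frac{S_{i'o}}{S_{0o}}\ge1,
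\]
and $S_{io}>0$. This shows that $\gamma_0(\chi)=\ceff$. Every transform of $\chi$ is a linear combination of the $\chi_j$, so $\gamma_{a/b}(\chi)\le\ceff/b^2$. By \eqref{ETA},
\[
\gamma_{a/b}\bigl(\eta(N\tau)\chi\bigr)\le\frac1{b^2}\Bigl(\ceff-\frac1N\Bigr),
\]
with equality for $b=1$. Therefore $\eta(N\tau)\chi$ is dominant when $N\ceff>1$, and Proposition \ref{prop:RIG} completes the proof.
\end{proof}

\begin{thebibliography}{FJMMT2}

\bibitem[A]{A} G. E. Andrews, \emph{The Theory of Partitions}, Addison-Wesley, 1976.

\bibitem[ABF]{ABF} G. E. Andrews, R. J. Baxter and P. J. Forrester, Eight-vertex SOS model and generalized Rogers--Ramanujan-type identities, \emph{J. Stat. Phys.} \textbf{35} (1984), 193--266.

\bibitem[B]{B} L. Bartholdi, Automatic partition identities, arXiv:2611.04020.

\bibitem[BM]{BM} A. Berkovich and B. M. McCoy, The universal chiral partition function for exclusion statistics, hep-th/9808013.

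\bibitem[BMS]{BMS} A. Berkovich, B. M. McCoy and A. Schilling, Rogers--Schur--Ramanujan type identities for the $M(p,p')$ minimal models of conformal field theory, \emph{Comm. Math. Phys.} \textbf{191} (1998), 325--395.

\bibitem[BN]{BN} F. Brunault and M. Neururer, Fourier expansions at cusps, \emph{Ramanujan J.} \textbf{53} (2020), 423--437; arXiv:1807.00391.

\bibitem[DJKMO]{DJKMO} E. Date, M. Jimbo, A. Kuniba, T. Miwa and M. Okado, One-dimensional configuration sums in vertex models and affine Lie algebra characters, \emph{Lett. Math. Phys.} \textbf{17} (1989), 69--77.

\bibitem[DI]{DI} F. Diamond and J. Im, Modular forms and modular curves, in \emph{Seminar on Fermat's Last Theorem}, CMS Conf. Proc. \textbf{17} (1995), 39--133.

\bibitem[DLN]{DLN} C. Dong, X. Lin and S.-H. Ng, Congruence property in conformal field theory, \emph{Algebra Number Theory} \textbf{9} (2015), 2121--2166.

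\bibitem[FF]{FF} B. Feigin and E. Frenkel, Coinvariants of nilpotent subalgebras of the Virasoro algebra and partition identities, \emph{Adv. Soviet Math.} \textbf{16} (1993), 139--148.

\bibitem[FJMMT1]{FJMMT} B. Feigin, M. Jimbo, T. Miwa, E. Mukhin and Y. Takeyama, A monomial basis for the Virasoro minimal series $M(p,p')$: the case $1<p'/p<2$, \emph{Comm. Math. Phys.} \textbf{257} (2005), 395--423.

\bibitem[FJMMT2]{FJMMT2} B. Feigin, M. Jimbo, T. Miwa, E. Mukhin and Y. Takeyama, Sets of rigged paths with Virasoro characters, \emph{Ramanujan J.} \textbf{15} (2008), 123--145.

\bibitem[H]{H} Y.-Z. Huang, Vertex operator algebras and the Verlinde conjecture, \emph{Commun. Contemp. Math.} \textbf{10} (2008), 103--154.

\bibitem[KMN]{KMN} S.-J. Kang, M. Kashiwara, K. C. Misra, T. Miwa, T. Nakashima and A. Nakayashiki, Affine crystals and vertex models, \emph{Int. J. Mod. Phys. A} \textbf{7}, Suppl. 1A (1992), 449--484.

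\bibitem[K]{K} N. M. Katz, $p$-adic interpolation of real analytic Eisenstein series, \emph{Ann. of Math.} \textbf{104} (1976), 459--571.

\bibitem[KKMM]{KKMM} R. Kedem, T. R. Klassen, B. M. McCoy and E. Melzer, Fermionic sum representations for conformal field theory characters, \emph{Phys. Lett. B} \textbf{307} (1993), 68--76.

\bibitem[KM]{KM} K. Khuri-Makdisi, Moduli interpretation of Eisenstein series, \emph{Int. J. Number Theory} \textbf{8} (2012), 715--748; arXiv:0903.1439.

\bibitem[KL]{KL} D. S. Kubert and S. Lang, \emph{Modular Units}, Springer, 1981.

\bibitem[M]{M} Y. Mizuno, Remarks on Nahm sums for symmetrizable matrices, arXiv:2305.02267.

\bibitem[N]{N} W. Nahm, Conformal field theory and torsion elements of the Bloch group, in \emph{Frontiers in Number Theory, Physics, and Geometry II}, Springer, 2007, 67--132.

\bibitem[NY]{NY} A. Nakayashiki and Y. Yamada, Crystallizing the spinon basis, \emph{Comm. Math. Phys.} \textbf{178} (1996), 179--200.

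\bibitem[So]{So} M. Soittola, Positive rational sequences, \emph{Theoret. Comput. Sci.} \textbf{2} (1976), 317--322.

\bibitem[St]{St} M. Streng, Generators of the group of modular units for $\Gamma^1(N)$ over the rationals, \emph{Ann. H. Lebesgue} \textbf{6} (2023), 95--116; arXiv:1503.08127.

\bibitem[TT]{TT} M. Takigiku and S. Tsuchioka, A proof of conjectured partition identities of Nandi, arXiv:1910.12461.

\bibitem[W]{W} T. A. Welsh, Fermionic expressions for minimal model Virasoro characters, \emph{Mem. Amer. Math. Soc.} \textbf{175} (2005), no. 827.

\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator algebras, \emph{J. Amer. Math. Soc.} \textbf{9} (1996), 237--302.

\end{thebibliography}

\end{document}
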